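\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\wb}{\bar w}

\title{Counting mobiles with a resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mobiles are labeled trees that encode planar Eulerian maps together with their distances. For bounded degrees, Berg\`ere, Eynard, Guitter and Oukassi expressed their generating functions through determinants built on the double points of a spectral curve. We give a short proof of their theorem. The generating functions are the entries of two band matrices, and we show that the first column of the resolvent of one of them consists of polynomial functions on the curve. The determinants then come from Cramer's rule. The proof also allows faces of degree one.
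\end{abstract}

\section{Introduction}

Mobiles were devised by Bouttier, Di Francesco and Guitter \cite{BDG04} to turn planar maps into trees. Their most general version encodes Eulerian maps, that is, maps whose faces are properly colored in black and white. The labels of a mobile record oriented distances from a marked vertex. The generating function $R_n$ of mobiles rooted at a label $n$ therefore gives access to the distance between two points of a random map.

The $R_n$ obey a non-linear recursion in $n$. Closed solutions were found or conjectured for several families of maps in \cite{BDG03,DF05}. They were derived from continued fractions for uncolored maps \cite{BG12}, and from multicontinued fractions for Eulerian triangulations \cite{AB12}. The general case of bounded face degrees was settled by Berg\`ere, Eynard, Guitter and Oukassi \cite{BEGO}. They express all the mobile generating functions as scalar products of Baker--Akhiezer functions, and obtain in particular
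\[
R_n=R\,\frac{h_{n-1}h_{n+1}}{h_n^2},\qquad h_n=\det_{1\le a,b\le N}\bigl(\wb_a^{\,n+b}-w_a^{\,n+b}\bigr),
\]
where the pairs $(w_a,\wb_a)$ are the double points of a rational curve $(X(z),Y(z))$.

Their proof, the only one we know of, is a verification. Two matrices are built from the determinants. Half of the recursion is checked with the right eigenvectors, and the other half with the left ones. The determinants are then rewritten and expanded to show that the candidate is a power series, and a uniqueness statement identifies it with the combinatorial solution.

We work with the combinatorial matrices $P$ and $Q$ from the start, so that none of these steps is needed. Consider the vector $G=(Y(z)-P)^{-1}e_0$. A one-line commutator computation shows that it is an eigenvector of a triangular matrix attached to $P$ and $Q$. It follows that its entry $G_n$ is a polynomial in $X(z)$ and $Y(z)$, and that it involves only $N+1$ consecutive powers of $z$. The $N$ double points then determine $G_n$, whose lowest coefficient is $R_1\cdots R_n/R^{n+1}$. This proves the formula for $R_n$. The scalar product formulas follow by counting degrees.

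Several ingredients come from earlier work. The statement, the functions $\psi_n,\phi_n$, their scalar product and the material of Section~\ref{sec:mobiles} are those of \cite{BEGO}; we prove again whatever we use from that paper. The entries of $G$ are generating functions of paths, which appear, with their first-passage decomposition, in \cite{BG12,AB12} for uncolored maps and constellations. Lemma~\ref{lem:G0} is a form of the known expression of the disk generating function of Eulerian maps \cite{Eyn16,AB25}, and we derive it by the method of conserved quantities \cite{DFG05,BG12}. The resolvent applied to the range of a rank-one commutator is a standard tool for hyponormal operators, see for instance \cite{GP19}. Eigenfunctions defined by gluing conditions on a singular curve belong to the theory of Krichever and Mumford \cite{Kri78,Mum78}. Our contribution is the direct route from the recursion to the polynomiality of $G$, and its use to prove the theorem.

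The plan is the following. Section~\ref{sec:mobiles} recalls the recursion of \cite{BDG04}, which is our only combinatorial input. Section~\ref{sec:resolvent} studies the resolvent. Section~\ref{sec:main} deduces the main theorem, Theorem~\ref{th:main}. Section~\ref{sec:app} applies the argument to constellations, and Section~\ref{sec:conc} concludes. Appendix~\ref{app:double} checks that the double points appearing in the statement exist.

\section{Mobiles}\label{sec:mobiles}

\subsection{Enumeration of mobiles}

A mobile is a plane tree with black, white and labeled vertices. Labeled vertices carry positive integers and have only white neighbors. Every other edge joins a black vertex to a white one, and carries a non-negative integer, called a flag, on each side. Clockwise around a white vertex, labels weakly increase across a flagged edge, stay constant from a flag to the next item, and drop by one after a labeled vertex. Clockwise around a black vertex, they weakly decrease across an edge and weakly increase from one edge to the next. Each unit of the latter increase is recorded by a bud, which counts in the degree.

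Fix integers $p,q\ge2$ such that
\[
N:=(p-1)(q-1)-1\ge1 .
\]
White vertices have degree $k\le q$ and weight $g_k$. Black vertices have degree $k\le p$ and weight $\tilde g_k$. Let $\cR$ be the ring of formal power series in these weights over $\mathbb Q$, and set
\[
V'(y)=\sum_{k=1}^q g_ky^{k-1},\qquad \tilde V'(x)=\sum_{k=1}^p\tilde g_kx^{k-1}.
\]

For $i\ge1$, let $R_i-1$ count mobiles with a marked corner at a vertex labeled $i$. Cutting a flagged edge produces a white and a black half-mobile. Let $W_{i,j}$ ($i\ge j\ge0$) and $B_{i,j}$ ($0\le i\le j$) count these two kinds of half-mobiles, where $i$ is the left flag and $j$ the right flag of the cut edge, seen towards the part that is kept. We arrange these series in two matrices indexed by $i,j\ge0$:
\[
P_{i,j}=\begin{cases}B_{i,j}&j\ge i,\\ R_i&j=i-1,\\0&j<i-1,\end{cases}
\qquad
Q_{i,j}=\begin{cases}W_{i,j}&j\le i,\\ 1&j=i+1,\\0&j>i+1.\end{cases}
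\]
Decomposing the trees at their root gives \cite[Section 3.3]{BDG04}
\begin{equation}\label{eq:rec}
B_{i,j}=\tilde V'(Q)_{i,j}\ \ (i\le j),\qquad
W_{i,j}=V'(P)_{i,j}\ \ (i\ge j),\qquad
R_i=1+R_i\,V'(P)_{i-1,i}.
\end{equation}
In particular $P$ has at most $p-1$ non-zero diagonals above the main one, and $Q$ at most $q-1$ below it. Each $R_i$ is invertible in $\cR$.

\subsection{The commutator}

Put $T=Q-V'(P)$, and let $e_0=(1,0,0,\dots)^t$. By \eqref{eq:rec}, the matrix $T$ is strictly upper triangular with $T_{i-1,i}=1/R_i$, and $P-\tilde V'(Q)$ is strictly lower triangular.

\begin{lemma}\label{lem:comm}
We have $TP-PT=e_0e_0^t$.
\end{lemma}

\begin{proof}
Both $TP$ and $PT$ are upper triangular. Their difference equals $[Q,P]=[Q,P-\tilde V'(Q)]$, which is lower triangular, so it is diagonal. Now $(TP)_{n,n}=T_{n,n+1}R_{n+1}=1$ for all $n$, whereas $(PT)_{n,n}=R_nT_{n-1,n}=1$ for $n\ge1$ and $(PT)_{0,0}=0$.
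\end{proof}

\subsection{Large labels and the spectral curve}

All limits are taken coefficient by coefficient. Equations \eqref{eq:rec} express the terms of degree $d$ in row $n$ of $P$ and $Q$ through terms of degree less than $d$ in nearby rows, by a rule that does not depend on $n$ for large $n$. By induction on $d$, the limits
\[
R=\lim_{n\to\infty}R_n,\qquad \alpha_j=\lim_{n\to\infty}W_{n,n-j},\qquad \beta_j=\lim_{n\to\infty}B_{n,n+j}
\]
exist. The \emph{spectral curve} is parametrized by
\[
X(z)=z+\sum_{j=0}^{q-1}\alpha_jz^{-j},\qquad Y(z)=\frac Rz+\sum_{j=0}^{p-1}\beta_jz^j .
\]
For any polynomial $f$ we have $f(P)_{n,n+k}\to[z^k]f(Y)$ and $f(Q)_{n,n+k}\to[z^k]f(X)$. Hence
\begin{equation}\label{eq:curve}
\alpha_j=[z^{-j}]V'(Y),\qquad \beta_j=[z^j]\tilde V'(X),\qquad
X-V'(Y)=\sum_{k\ge1}z^k\lim_{n\to\infty}T_{n,n+k}.
\end{equation}
In particular $\alpha_{q-1}=g_qR^{q-1}$ and $\beta_{p-1}=\tilde g_p$.

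\begin{remark}
The last sum starts with $z/R$. Multiplying it by $dY$ and taking the residue at $0$ gives $R=1+\sum_jj\alpha_j\beta_j$. This relation and the first two in \eqref{eq:curve} determine $R,\alpha_j,\beta_j$ degree by degree. They are the equations that define the curve in \cite{BEGO}.
\end{remark}

\section{The resolvent}\label{sec:resolvent}

Since $1/Y=z/R+O(z^2)$, we may define a column vector with entries in $\cR[[z]]$ by
\begin{equation}\label{eq:G}
G=(G_n)_{n\ge0}=\sum_{k\ge0}Y^{-k-1}P^ke_0,\qquad\text{so that}\qquad (Y-P)\,G=e_0 .
\end{equation}
The operator $Y-P$ is injective on such vectors, because $Yv=Pv$ implies $v=Y^{-k}P^kv=O(z^k)$ for every $k$. Moreover $(P^k)_{n,0}$ vanishes for $k<n$ and equals $R_1\cdots R_n$ for $k=n$. Thus
\begin{equation}\label{eq:low}
G_n=\frac{R_1\cdots R_n}{R^{n+1}}\,z^{n+1}\bigl(1+O(z)\bigr).
\end{equation}

\subsection{An eigenvector of $T$}

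\begin{lemma}\label{lem:eigen}
We have $TG=G_0\,G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comm} and $Te_0=0$,
\[
(Y-P)\,TG=T\,(Y-P)\,G+(TP-PT)\,G=G_0\,e_0=(Y-P)\,G_0G .
\]
We conclude by the injectivity of $Y-P$.
\end{proof}

The eigenvalue can be read in any row, so we may compute it at infinity.

\begin{lemma}\label{lem:G0}
We have $G_0=X-V'(Y)$.
\end{lemma}

\begin{proof}
For $n\ge1$ let $\rho_n=G_n/G_{n-1}$, which lies in $z\cR[[z]]$ by \eqref{eq:low}. Row $n$ of $(Y-P)G=e_0$ and the definition of $Y$ read respectively
\[
\rho_n=\frac{zR_n}{zY-z\sum_{j=0}^{p-1}B_{n,n+j}\,\rho_{n+1}\cdots\rho_{n+j}},
\qquad
z=\frac{zR}{zY-z\sum_{j=0}^{p-1}\beta_j\,z^j}.
\]
Both denominators have the invertible constant term $R$. Modulo $z^{d+1}$, the first fraction depends on the $\rho_{n+j}$ only modulo $z^d$. So if $\rho_n\to z$ modulo $z^d$, comparing the two identities gives $\rho_n\to z$ modulo $z^{d+1}$. Starting from $d=1$, we get $\rho_n\to z$.

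Now divide row $n$ of $TG=G_0G$ by $G_n$:
\[
G_0=\sum_{k\ge1}T_{n,n+k}\,\rho_{n+1}\cdots\rho_{n+k}.
\]
As $n\to\infty$, the right-hand side tends to $X-V'(Y)$ by \eqref{eq:curve}.
\end{proof}

\subsection{Polynomiality}

\begin{proposition}\label{prop:poly}
We have
\begin{equation}\label{eq:action}
YG=PG+e_0,\qquad XG=QG+U,
\end{equation}
where the entries $U_n$ are Laurent polynomials in $z$ of degree at most $N$. Each $G_n$ is a polynomial in $X$ and $Y$. As a function of $z$, it is a polynomial of the form
\begin{equation}\label{eq:shape}
G_n=\frac{R_1\cdots R_n}{R^{n+1}}\,z^{n+1}+\dots+\kappa\,z^{n+N+1},\qquad \kappa=-g_q\,\tilde g_p^{\,q-1}.
\end{equation}
\end{proposition}

\begin{proof}
The first relation is \eqref{eq:G}. By the two lemmas, $(X-V'(Y))\,G=(Q-V'(P))\,G$. This is the second relation, with
\[
U=\bigl(V'(Y)-V'(P)\bigr)\,G=\frac{V'(Y)-V'(P)}{Y-P}\;e_0 .
\]
The divided difference is a polynomial in $Y$ and $P$, of degree at most $q-2$ in $Y$. So $U_n$ is a polynomial in $Y$, whose degree in $z$ is at most $(p-1)(q-2)\le N$.

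Next, $G_0=X-V'(Y)$ has leading term $\kappa z^{N+1}$, and row $n$ of the second relation reads
\[
G_{n+1}=XG_n-\sum_{m\le n}W_{n,m}G_m-U_n .
\]
By induction, $G_n$ is a polynomial in $X$ and $Y$ with leading term $\kappa z^{n+N+1}$. Its lowest term is given by \eqref{eq:low}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Double points and Baker--Akhiezer functions}

Proposition~\ref{prop:poly} consists of polynomial identities in the subring of $\cR$ generated by the weights, the entries of $P$ and $Q$, their limits, and the inverses of $R$ and of the $R_n$. These identities persist under any homomorphism from this subring to an algebraically closed field $\K$ of characteristic zero. We fix such a homomorphism and call it a \emph{choice of weights}. One may for instance keep the weights formal, with $\K$ an algebraic closure of the fraction field of $\cR$. One may also substitute, as in \cite{BEGO},
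\begin{equation}\label{eq:scaling}
g_1=\tilde g_1=0,\qquad g_k=g^{\frac{k-2}2}\lambda_k,\qquad \tilde g_k=g^{\frac{k-2}2}\tilde\lambda_k\qquad(k\ge2).
\end{equation}

\begin{definition}
The weights are \emph{regular} if $g_q\tilde g_p\ne0$ and there are $2N$ distinct non-zero elements $w_1,\wb_1,\dots,w_N,\wb_N$ of $\K$ such that
\[
X(w_a)=X(\wb_a),\qquad Y(w_a)=Y(\wb_a)\qquad(1\le a\le N).
\]
The pairs $(w_a,\wb_a)$ are the \emph{double points} of the curve.
\end{definition}

This is the generic situation in which the theorem of \cite{BEGO} is stated. We show in Appendix~\ref{app:double} that formal weights are regular, and that so are the weights \eqref{eq:scaling} for generic $\lambda_k,\tilde\lambda_k$. We assume regularity from now on.

Let $\cA$ be the ring of Laurent polynomials $f$ such that $f(w_a)=f(\wb_a)$ for all $a$. It contains $X$ and $Y$, hence every $G_n$. For $n\in\mathbb Z$ define a column vector and a determinant by
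\[
\xi_n=\bigl(\wb_a^{\,n}-w_a^{\,n}\bigr)_{1\le a\le N},\qquad h_n=\det(\xi_{n+1},\dots,\xi_{n+N}).
\]
Then $\sum_kc_kz^k$ belongs to $\cA$ if and only if $\sum_kc_k\xi_k=0$. Consequently
\begin{equation}\label{eq:crit}
h_n\ne0\iff\text{no non-zero element of $\cA$ has all its exponents in $[n+1,n+N]$.}
\end{equation}
When $h_n\ne0$, Cramer's rule shows that $\cA$ contains exactly one monic element of degree $n+N+1$ whose exponents are all at least $n+1$, namely
\begin{equation}\label{eq:psi}
\psi_n(z)=\frac{(-1)^N}{h_n}\det\begin{pmatrix}z^{n+1}&\cdots&z^{n+N+1}\\ \xi_{n+1}&\cdots&\xi_{n+N+1}\end{pmatrix}
=(-1)^N\frac{h_{n+1}}{h_n}\,z^{n+1}+\dots+z^{n+N+1}.
\end{equation}
Subtracting from each column $z$ times the previous one gives the form used in \cite{BEGO},
\[
\psi_n(z)=\frac{z^{n+1}}{h_n}\det\bigl(z\xi_{n+1}-\xi_{n+2},\dots,z\xi_{n+N}-\xi_{n+N+1}\bigr).
\]
The Baker--Akhiezer functions are $\psi_n$ and $\phi_n:=\psi_{-n-N-2}$, for $n\ge0$.

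\begin{proposition}\label{prop:psi}
For all $n\ge0$ we have $h_n\ne0$ and $G_n=\kappa\,\psi_n$.
\end{proposition}

\begin{proof}
Since $G_n\in\cA$, its coefficients give a linear relation between $\xi_{n+1},\dots,\xi_{n+N+1}$. By \eqref{eq:shape}, the first and last coefficients of this relation are non-zero. The span of $\xi_{n+1},\dots,\xi_{n+N}$ is therefore the same for all $n\ge0$, and it contains every $\xi_k$ with $k\ge1$. These vectors span $\K^N$, because a polynomial without constant term can take arbitrary values at $2N$ distinct non-zero points. Hence $h_n\neq0$. By \eqref{eq:shape} again, $G_n/\kappa$ has the properties that characterize $\psi_n$.
\end{proof}

Comparing the lowest terms of \eqref{eq:shape} and \eqref{eq:psi}, we already obtain
\begin{equation}\label{eq:prod}
R_1\cdots R_n=(-1)^N\kappa\,R^{n+1}\,\frac{h_{n+1}}{h_n}\qquad(n\ge0).
\end{equation}

\begin{remark}\label{rem:noother}
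The curve has no other double point. Indeed, by \eqref{eq:shape} and $h_0\neq0$, the polynomials in $\cA$ are spanned by $1$ and the $G_n$. So they all take equal values at any two points $w\ne\wb$ where $X$ and $Y$ do. By interpolation, $\{w,\wb\}$ is one of the $N$ pairs. Note also that reordering the pairs, or the points in a pair, only multiplies all the $h_n$ by a common sign.
\end{remark}

\subsection{Scalar product}

For Laurent polynomials $f,f_1,f_2$, set
\[
\omega=\frac{z^{N-1}\,dz}{\prod_{a=1}^N(z-w_a)(z-\wb_a)},\qquad
I(f)=-\Res_{z\to\infty}f\omega,\qquad \langle f_1,f_2\rangle=I(f_1f_2).
\]
At infinity $\omega=z^{-N-1}(1+O(1/z))\,dz$, so that
\begin{equation}\label{eq:top}
I(f)=[z^N]f\qquad\text{whenever }\deg f\le N .
\end{equation}
The next lemma replaces the local computation of the residues of $\omega$ made in \cite{BEGO}. The monomials in its proof are the classical ones attached to the interior points of the Newton polygon.

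\begin{lemma}\label{lem:res}
If $f\in\cA$ has all its exponents greater than $-N$, then $I(f)=0$.
\end{lemma}

\begin{proof}
For such an $f$, the form $f\omega$ has no pole at $0$. So $I(f)$ is the sum of its residues at the simple poles $w_a,\wb_a$, and depends only on the $N$ values $f(w_a)$. By \eqref{eq:top}, it is enough to find an element of $\cA$ with the same values and with all its exponents in $(-N,N)$.

Let $E\subset\cA$ be spanned by the $N$ monomials $X^iY^j$ with $0\le i\le p-2$, $0\le j\le q-2$ and $(i,j)\ne(p-2,q-2)$. The exponents of $X^iY^j$ are at least $-i(q-1)-j>-N$, and its degree is $i+j(p-1)<N$. These degrees are distinct, so $\dim E=N$. If $u\in E$ vanishes at all the $w_a$, then $z^{N-1}u$ is a polynomial of degree at most $2N-2$ with $2N$ roots, so $u=0$. The map $u\mapsto(u(w_a))_a$ is thus a bijection from $E$ to $\K^N$, which provides the required element.
\end{proof}

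\begin{proposition}\label{prop:orth}
For $m\ge0$ we have $h_{-m-N-2}\ne0$, so that $\phi_m$ is defined. Moreover $\langle\phi_m,\psi_n\rangle=\delta_{m,n}$ for $n\ge0$, and $\langle\phi_m,u\rangle=0$ for every Laurent polynomial $u$ of degree at most $N$.
\end{proposition}

\begin{proof}
Suppose that $h_{-m-N-2}=0$. By \eqref{eq:crit}, some non-zero $f\in\cA$ has its exponents in $[-m-N-1,-m-2]$. Write its degree as $-k-1$, with $k>m$. Then $f\psi_k\in\cA$ has degree exactly $N$, and its exponents are at least $k-m-N>-N$. So $I(f\psi_k)$ is non-zero by \eqref{eq:top} and zero by Lemma~\ref{lem:res}, a contradiction.

The function $\phi_m$ is monic of degree $-m-1$, with exponents at least $-m-N-1$. Hence $\phi_m\psi_n\in\cA$ is monic of degree $N+n-m$, with exponents at least $-N+n-m$. Apply \eqref{eq:top} if $n\le m$, and Lemma~\ref{lem:res} if $n>m$. Finally $\deg(\phi_mu)<N$, so the last claim follows from \eqref{eq:top}.
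\end{proof}

\subsection{Conclusion of the proof}

We can now prove the main result of \cite{BEGO}.

\begin{theorem}[Main theorem]\label{th:main}
For regular weights, and in particular for formal weights and for generic weights of the form \eqref{eq:scaling}, the generating functions of mobiles and half-mobiles are given by
\[
Q_{n,m}=\langle\phi_m,X\psi_n\rangle,\qquad P_{n,m}=\langle\phi_m,Y\psi_n\rangle\qquad(n,m\ge0).
\]
Moreover, for $n\ge1$,
\[
R_n=R\,\frac{h_{n-1}h_{n+1}}{h_n^2},\qquad h_n=\det_{1\le a,b\le N}\bigl(\wb_a^{\,n+b}-w_a^{\,n+b}\bigr).
\]
\end{theorem}

\begin{proof}
Since $G_n=\kappa\psi_n$, relations \eqref{eq:action} read
\[
X\psi_n=\sum_kQ_{n,k}\psi_k+\frac{U_n}\kappa,\qquad Y\psi_n=\sum_kP_{n,k}\psi_k+\frac{\delta_{n,0}}\kappa .
\]
Both remainders have degree at most $N$. Pairing with $\phi_m$ and using Proposition~\ref{prop:orth} gives the first two formulas. The last one is the quotient of \eqref{eq:prod} at ranks $n$ and $n-1$.
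\end{proof}

\section{Application to constellations}\label{sec:app}

In a $p$-constellation, black faces have degree $p$ and white faces have degrees divisible by $p$. Take $q=p\ell$, so that $N=pN_0$ with $N_0=p\ell-\ell-1$, and choose the allowed weights as in Proposition~\ref{prop:exist}. In \cite{BEGO}, the formula for this case is reached by factorizing a block-circulant determinant. Here it can be read from $G_n$.

By induction on the degree in \eqref{eq:rec}, the entry $P_{i,j}$ vanishes unless $j\equiv i-1$ modulo $p$, and $Q_{i,j}$ vanishes unless $j\equiv i+1$. Hence $X\in z\K[z^{-p}]$ and $Y\in z^{-1}\K[z^p]$, and \eqref{eq:G} gives $G_n\in z^{n+1}\K[z^p]$. By Remark~\ref{rem:noother}, the $p$-th roots of unity permute the double points. They do so freely, since $w_a$ and $\wb_a$ have different valuations. Let $a=1,\dots,N_0$ index one pair in each orbit, and set
\[
u_n=\det_{1\le a,b\le N_0}\bigl(\wb_a^{\,n+p(b-1)}-w_a^{\,n+p(b-1)}\bigr).
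\]
An element of $z^{n+1}\K[z^p]$ lies in $\cA$ as soon as it satisfies the conditions at these $N_0$ pairs. So $u_{n+1}\ne0$ for $n\ge0$, by \eqref{eq:crit}. Cramer's rule now shows that the lowest coefficient of $G_n$ is $(-1)^{N_0}\kappa\,u_{n+p+1}/u_{n+1}$. Therefore
\[
R_n=R\,\frac{u_n\,u_{n+p+1}}{u_{n+1}\,u_{n+p}}\qquad(n\ge1).
\]
For Eulerian triangulations we have $p=3$ and $N_0=1$. With $y=w_1/\wb_1$, we recover
\[
R_n=R\,\frac{(1-y^n)(1-y^{n+4})}{(1-y^{n+1})(1-y^{n+3})},
\]
as in \cite{AB12}.

\section{Conclusion}\label{sec:conc}

The Baker--Akhiezer function $\psi_n$ is, up to the constant $\kappa$, the generating function of paths from height $n$ to height $0$ with step weights $P_{i,j}/Y(z)$ and one extra factor $1/Y(z)$. The determinantal formula says that this series is a polynomial function on the spectral curve. That property, Proposition~\ref{prop:poly}, holds for all weights. The double points serve only to solve for the coefficients. Bounded degrees remain essential, since they make $N$ finite, and we have not addressed the case of unbounded degrees raised in \cite{BEGO}.

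\appendix

\section{Existence of the double points}\label{app:double}

As in \cite[Appendix C]{BEGO}, we locate the double points for small weights. We use another scaling, in which the leading equations are binomial.

\begin{proposition}\label{prop:exist}
Let $g_k=\epsilon\mu_k$ and $\tilde g_k=\epsilon\tilde\mu_k$, where $\epsilon$ is a formal variable and the $\mu_k,\tilde\mu_k$ lie in an algebraically closed field of characteristic zero. If $\mu_q\tilde\mu_p\ne0$, these weights are regular over the field of Puiseux series in $\epsilon$.
\end{proposition}

\begin{proof}
By \eqref{eq:curve}, all the $\alpha_j$ and $\beta_j$ are $O(\epsilon)$. Also $R=1+O(\epsilon)$, $\alpha_{q-1}=\epsilon\mu_qR^{q-1}$ and $\beta_{p-1}=\epsilon\tilde\mu_p$. Put $\epsilon=s^N$, $w=s^p/\eta$ and $\wb=\zeta/s^q$. Since $N=pq-p-q$, the term $s^q\alpha_jw^{-j}$ is $O(s^{p(q-1-j)})$ and the term $s^p\beta_j\wb^{\,j}$ is $O(s^{q(p-1-j)})$. Thus
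\begin{align*}
s^q\bigl(X(w)-X(\wb)\bigr)&=\mu_q\eta^{q-1}-\zeta+O(s),\\
s^p\bigl(Y(w)-Y(\wb)\bigr)&=\eta-\tilde\mu_p\zeta^{p-1}+O(s).
\end{align*}
At $s=0$, the non-zero solutions are given by $\tilde\mu_p\mu_q^{p-1}\eta^N=1$ and $\zeta=\mu_q\eta^{q-1}$. There are $N$ of them. Their $\eta$'s are distinct, and so are their $\zeta$'s, because $\zeta$ determines $\eta$. At each of them the Jacobian determinant is $1-(p-1)(q-1)=-N\ne0$. By the formal implicit function theorem, each extends to a solution in power series of $s$. The resulting $w_a$ have order $s^p$ and the $\wb_a$ have order $s^{-q}$, so all $2N$ points are distinct and non-zero.
\end{proof}

Regularity means that a finite system of polynomial equations and inequations has a solution, and this does not depend on the algebraically closed field containing its coefficients. Take the $\mu_k,\tilde\mu_k$ to be independent indeterminates, or set $\mu_1=\tilde\mu_1=0$ and take the others to be so. Then $\epsilon$ merely records the total degree, and the proposition shows that formal weights are regular, with or without $g_1$ and $\tilde g_1$.

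In either case, elimination (Chevalley's theorem) provides a polynomial in the weights, $R$, the $\alpha_j$ and the $\beta_j$ that is a non-zero series and whose non-vanishing implies regularity. Hence the weights \eqref{eq:scaling} are regular, except possibly for those $\lambda_k,\tilde\lambda_k$ at which this series vanishes identically in $g$.

\end{document}
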